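\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dbar}{\bar{\delta}}
\newcommand{\Lbar}{\bar{L}}
\newcommand{\Bbar}{\bar{B}}
\newcommand{\Mbar}{\bar{M}}
\newcommand{\abar}{\bar{a}}
\newcommand{\hb}{\bar{h}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\zbar}{\bar{z}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The equivariant Toda lattice in residue coordinates}
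\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The Toda lattice hierarchy (Ueno and Takasaki \cite{UT}) is a system of Lax
equations for two difference operators
\begin{align*}
L &= \Lambda + v + a_2\Lambda^{-1} + \dots , &
\Lbar &= q\Lambda^{-1} + \vbar + \dots .
\end{align*}
If the lattice spacing $\eps$ is treated as a formal parameter, the
hierarchy becomes a family of commuting derivations $\p$, $\delta_n$ and
$\dbar_n$ of an algebra $\A$ of differential polynomials. The shift along
the lattice is $\E=e^{\eps\p}$, and we write
\begin{align*}
\nabla &= \eps^{-1}\bigl(\E^{1/2}-\E^{-1/2}\bigr) , &
\PP &= \p/\nabla = 1+O(\eps^2) .
\end{align*}

Getzler \cite{G1} defined the equivariant Toda lattice by requiring $L$ and
$\Lbar$ to be annihilated by the derivation
$$
\xi = \delta_1-\dbar_1-\nu\p ,
$$
where $\nu$ is a parameter. This reduction governs the equivariant
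Gromov-Witten theory of $\CP^1$ (Okounkov and Pandharipande \cite{OP}). The
main theorem of \cite{G1} solves the constraint. It gives explicit elements
$z_k\in\A$ such that the differential ideal $\II_\nu$ of the reduction is
generated by $\p z_k$, $\p\zbar_k$ and
$$
y = q\nabla(v-\vbar)-\nu\p q ,
$$
shows that
\begin{equation} \label{quotient}
\A/\II_\nu \cong \Q_{\eps,\nu}\{q,v,\vbar\}/(y) \otimes_{\Q_{\eps,\nu}}
\Q_{\eps,\nu}[z_k,\zbar_k\mid k>0] ,
\end{equation}
and shows that the $z_k$ are constants of motion. A second theorem
completes it by recovering these constants from the Lax operator:
\begin{equation} \label{puncture}
\biggl( L-\nu+\sum_{k=1}^\infty z_kL^{-k} \biggr) \frac{\p L}{\p v} = L .
\end{equation}

In this paper, we give short proofs of both results (Theorems \ref{Main}
and \ref{Puncture}). We regard $\II_\nu$ as the ideal of zeros of the
vector field $\xi$. Such an ideal is generated by the components of the
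vector field in any system of coordinates, and we use the coordinates $q$,
$h_k=\res L^k$ and $\hb_k=\res\Lbar^k$, in which
\begin{align} \label{components}
\xi q &= y , & \xi h_k &= \nabla z_k , & \xi\hb_k &= -\nabla\zbar_k .
\end{align}
The argument differs from that of \cite{G1} in three places.
\begin{enumerate}
\item In \cite{G1}, the generators of $\II_\nu$ are found by proving two
inclusions, the second by inductions over the coefficients of $\xi L$ and
$\xi\Lbar$. Here they are read off from \eqref{components}. The only
recursion left is the inversion of a triangular substitution, which
\eqref{quotient} requires in any case.
\item In \cite{G1}, the conservation of $z_k$ is a calculation with double
commutators of difference operators, to be made once for $\delta_n$ and
again for $\dbar_n$. Here it is the equation $X\xi h_k=\xi Xh_k$, where $X$
is any Toda flow, with a factor $\nabla$ cancelled.
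\item In \cite{G1}, the proof of \eqref{puncture} uses the kernel of $\p$
on $\A/\II_\nu$, a classification of all operators which satisfy the
constraint, an auxiliary Lax operator with $z_k=0$, and a change of
variables in contour integrals. We need none of these. We take
\eqref{puncture} as the definition of a vector field, and check in one line
that this vector field kills the coordinates $z_k$.
\end{enumerate}

We keep from \cite{G1} the formalism, the relation between $\nabla z_k$ and
the residue of $\xi L^k$, the triangular form of the $z_k$, and the use of
constant terms to fix a constant of integration. The coordinates $h_k$ are
not new. Up to normalization, they are normal coordinates in the sense of
Dubrovin and Zhang \cite{DZ}, and Rossi \cite[Lemma 4.1]{R} proves, with
$q$ inverted, that they determine $L$ and $\Lbar$; we borrow his name for
them. That conservation laws yield first integrals of a stationary flow is
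familiar from the KdV hierarchy (Lax \cite{Lax}, Gelfand and Dikii
\cite{GD}, Bogoyavlenskii and Novikov \cite{BN}).

The proofs in \cite{G1} are the only earlier ones known to us; we have not
compared them with the journal version \cite{G3}. The sequel \cite{G2}
quotes both theorems, and later accounts (Milanov and Tseng \cite{MT},
Takasaki \cite{T}) impose an equation involving $\log L$, which corresponds
to the case $z_k=0$.

Sections 1 and 2 are standard background, on which the proof in \cite{G1}
also rests; we include proofs so that nothing is assumed. The new argument
is in Section 3. The appendix, on which the theorems do not depend, checks
that two ways of reading the definition of $\II_\nu$ agree.

\section{Difference operators}

Our notation follows Getzler \cite{G1}, whose account is based on Ueno and
Takasaki \cite{UT} and Kupershmidt \cite{K}. Unlike \cite{G1}, we adjoin
$\nu$ from the start, and we always list conjugate generators explicitly.

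The ground ring is $\Q_{\eps,\nu}=\Q[\![\eps]\!][\nu]$, and all derivations
are linear over it. We write $\Q_{\eps,\nu}\{x_i\}$ for the algebra of
\textbf{differential polynomials}, that is, polynomials in the variables
$\p^nx_i$, $n\ge0$. We write $(S)$ for the smallest $\p$-stable ideal
containing $S$. A derivation is \textbf{evolutionary} if it commutes with
$\p$; its values on the $x_i$ may be chosen freely. Let
$$
\A = \Q_{\eps,\nu}\{q,a_k,\abar_k\mid k>0\} ,
$$
and put $a_0=1$, $v=a_1$ and $\vbar=\abar_1$. \textbf{Conjugation} is the
involution of $\A$ which commutes with $\p$, exchanges $a_k$ with
$\abar_k$, fixes $q$ and $\eps$, and sends $\nu$ to $-\nu$. The conjugate
of a derivation $X$ is defined by $\bar{X}\bar{f}=\overline{Xf}$.

So that $\E$ makes sense, algebras are tacitly completed in the $\eps$-adic
topology, and ideals are closed. (All of our formulas are homogeneous if
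$\nu$, $q$, $a_k$ and $\abar_k$ have weights $1$, $2$, $k$ and $k$, and
$\eps$ and $\p$ have weight $0$. To keep the coefficients polynomial in
$\nu$, complete each weight separately; the proofs are the same.)

Let $\m\subset\A$ be the ideal of differential polynomials without constant
term. The derivative of a nonconstant differential polynomial is nonzero,
as one sees from a variable of highest order occurring in it. Since
$\p=\PP\nabla$, it follows that
\begin{equation} \label{injective}
\text{$\nabla$ is injective on $\m$.}
\end{equation}

For $k\ge0$, put
\begin{align*}
[k] &= \sum_{j=1}^k \E^{(k+1)/2-j} , &
q^{[k]} &= \prod_{j=1}^k \E^{(k+1)/2-j}q ,
\end{align*}
and let $[-k]=-[k]$ and $q^{[-k]}=1/q^{[k]}\in q^{-1}\A$. Thus
$\eps\nabla[k]=\E^{k/2}-\E^{-k/2}$. The operators $\PP$ and $[k]$, $k\ne0$,
are invertible power series in $\eps\p$.

A \textbf{difference operator} over a differential algebra $\mathcal{R}$ is
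a series $M=\sum_kM_k\Lambda^k$ with $M_k\in\mathcal{R}$. Those with
$M_k=0$ for $k\gg0$ form an algebra $\Phi_-(\mathcal{R})$, and those with
$M_k=0$ for $k\ll0$ form an algebra $\Phi_+(\mathcal{R})$, under the
product
\begin{equation} \label{product}
a\Lambda^i\cdot b\Lambda^j = (\E^{-j/2}a)(\E^{i/2}b)\,\Lambda^{i+j} .
\end{equation}
Evolutionary derivations act on these algebras coefficient by coefficient.
We denote by $M_+$ and $M_-$ the sums of the terms with $k\ge0$ and $k<0$,
and put $\res M=M_0$. Two special cases of \eqref{product} are
\begin{align}
[f,b\Lambda^{-k}] &= \eps\,b\,(\nabla[k]f)\,\Lambda^{-k} , \label{function} \\
\res[B,M] &= \eps\nabla \sum_j [j](B_jM_{-j}) , \label{residue}
\end{align}
where $B=\sum_jB_j\Lambda^j$ is a finite sum. If $B$ and $M$ have
coefficients in $\A$, then $\eps^{-1}[B,M]$ has coefficients in $\m$,
because $\E^{j/2}f-f\in\eps\m$ for all $f\in\A$.

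Conjugation extends to difference operators over $q^{-1}\A$ by
$$
\Mbar = \sum_k \overline{M_k}\,q^{[k]}\Lambda^{-k} .
$$
It exchanges $\Phi_-$ with $\Phi_+$, and it reverses products, since
$q^{[i+j]}=(\E^{-j/2}q^{[i]})(\E^{i/2}q^{[j]})$.

\section{The Toda lattice}

The \textbf{Lax operators} are
\begin{align*}
L &= \sum_{k=0}^\infty a_k\Lambda^{1-k} , &
\Lbar &= \sum_{k=0}^\infty \abar_k\,q^{[1-k]}\Lambda^{k-1} .
\end{align*}
For $n>0$, let $p_k(n)$ be the coefficient of $\Lambda^k$ in $L^n$, and put
\begin{align*}
h_n &= p_0(n) , & B_n &= (L^n)_+ , & C_n &= -(\Lbar^n)_- = \hb_n-\Bbar_n .
\end{align*}
The operators $B_n$ and $C_n$ are finite sums with coefficients in $\A$.

The commutator $[B_n,L]=-[(L^n)_-,L]$ contains no positive power of
$\Lambda$, and $[B_n,\Lbar]$ contains no power below $\Lambda^{-1}$. Hence
there is a unique evolutionary derivation $\delta_n$ of $q^{-1}\A$ such
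that
\begin{equation} \label{Lax}
\eps\delta_nM = [B_n,M] \qquad\text{for $M=L,\Lbar$.}
\end{equation}
The \textbf{Toda flows} are the derivations $\delta_n$ and their conjugates
$\dbar_n$. By \eqref{function}, the lowest coefficient of the equation for
$\Lbar$, and its conjugate, read
\begin{align} \label{q}
\delta_nq &= q\nabla h_n , & \dbar_nq &= q\nabla\hb_n .
\end{align}

The following facts, and the method of proof, are classical (Ueno and
Takasaki \cite{UT}; see \cite{G1} for the present normalization).
\begin{proposition} \label{flows}
\textup{(a)} We have $\eps\dbar_nM=[C_n,M]$ for $M=L,\Lbar$.

\textup{(b)} The Toda flows map $\A$ into $\m$.

\textup{(c)} The Toda flows commute.
\end{proposition}
\begin{proof}
(a) By \eqref{q}, $\dbar_nq^{[k]}=q^{[k]}\nabla[k]\hb_n$ for all $k\in\Z$.
Together with \eqref{function} and \eqref{Lax}, this gives
$$
\eps\dbar_n\Mbar = \eps\overline{\delta_nM} + [\hb_n,\Mbar]
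= [\hb_n-\Bbar_n,\Mbar] = [C_n,\Mbar] .
$$

(b) For every flow $X$, we have $Xq\in\m$ by \eqref{q}, and $Xa_k\in\m$ by
the Lax equation for $L$. Since $\bar{X}$ is also a flow,
$X\abar_k=\overline{\bar{X}a_k}\in\m$.

(c) Let $X$ and $X'$ be flows, and let $B$ and $B'$ be the operators in
their Lax equations. By the Jacobi identity, $\eps^2[X,X']M=[F,M]$ for
$M=L,\Lbar$, where
$$
F = \eps XB'-\eps X'B-[B,B'] .
$$
It suffices to show that $F=0$. For the pair $(\delta_m,\delta_n)$,
$$
F = \bigl( [B_m,L^n]+[L^m,B_n]-[B_m,B_n] \bigr)_+
= -[(L^m)_-,(L^n)_-]_+ = 0 .
$$
For the pair $(\delta_m,\dbar_n)$,
\begin{align*}
F &= -[B_m,\Lbar^n]_- - [C_n,L^m]_+ - [B_m,C_n] \\
&= [B_m,C_n]_- + [B_m,C_n]_+ - [B_m,C_n] = 0 .
\end{align*}
Finally, $[\dbar_m,\dbar_n]$ is the conjugate of $[\delta_m,\delta_n]$.
\end{proof}

\section{The equivariant Toda lattice}

The derivation $\xi=\delta_1-\dbar_1-\nu\p$ maps $\A$ into $\m$, commutes
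with $\p$ and with the Toda flows, and satisfies $\bar\xi=-\xi$. The
constraints $\xi L=\xi\Lbar=0$ say that it annihilates $q$, $a_k$ and
$\abar_k$.

\begin{definition} \label{ideal}
The ideal of the \textbf{equivariant Toda lattice} is
$$
\II_\nu = (\xi q,\xi a_k,\xi\abar_k\mid k>0) \subset \A .
$$
\end{definition}

Call a family $(x_i)$ of elements of $\A$ a \textbf{system of coordinates}
if the natural map $\Q_{\eps,\nu}\{x_i\}\to\A$ is an isomorphism. By the
Leibniz rule,
\begin{equation} \label{zeros}
\II_\nu = (\xi\A) = (\xi x_i) \qquad
\text{for every system of coordinates $(x_i)$.}
\end{equation}
The first equality shows that $\II_\nu$ is preserved by conjugation and by
the Toda flows, so it is a reduction of the Toda lattice. Define
\begin{align*}
y &= q\nabla(v-\vbar)-\nu\p q , &
z_k &= p_{-1}(k)-qp_1(k)-\nu\PP p_0(k) , \quad k>0 .
\end{align*}

\begin{lemma} \label{coordinates}
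Both $(q,h_k,\hb_k\mid k>0)$ and $(q,v,\vbar,z_k,\zbar_k\mid k>0)$ are
systems of coordinates. Each $a_k$ is a differential polynomial in
$q,v,z_1,\dots,z_{k-1}$.
\end{lemma}
\begin{proof}
The coefficient $p_{n-k}(n)$ comes from the products
$a_{j_1}\Lambda^{1-j_1}\cdots a_{j_n}\Lambda^{1-j_n}$ with
$j_1+\dots+j_n=k$. The $n$ products in which one index equals $k$
contribute $[n]a_k$, and the others involve only $a_1,\dots,a_{k-1}$. Hence
\begin{align*}
h_k &= [k]a_k+\cdots , & z_k &= [k]a_{k+1}+\cdots ,
\end{align*}
where the omitted terms involve only $q$ and the $a_j$ of lower index.
These substitutions and their conjugates are triangular, with invertible
diagonal entries $[k]$, so they have triangular inverses.
\end{proof}

We can now prove the main theorem of \cite{G1}.
\begin{theorem} \label{Main}
\textup{(a)} $\II_\nu=(y,\p z_k,\p\zbar_k\mid k>0)$.

\textup{(b)} The quotient $\A/\II_\nu$ is isomorphic, as a differential
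algebra with conjugation, to
$$
\tA = \Q_{\eps,\nu}\{q,v,\vbar,z_k,\zbar_k\mid k>0\} /
(y,\p z_k,\p\zbar_k\mid k>0) ,
$$
that is, to the tensor product \eqref{quotient}.

\textup{(c)} Every Toda flow maps $z_k$ and $\zbar_k$ into $\II_\nu$.
\end{theorem}
\begin{proof}
By \eqref{q}, $\xi q=y$. Applying \eqref{residue} to the operator
$K=B_1-C_1=\Lambda+v+q\Lambda^{-1}$, we find
$$
\xi h_k = \eps^{-1}\res[K,L^k]-\nu\p h_k
= \nabla\bigl(p_{-1}(k)-qp_1(k)\bigr)-\nu\p h_k = \nabla z_k ,
$$
and by conjugation, $\xi\hb_k=-\nabla\zbar_k$. Since $\p=\PP\nabla$ and
$\PP$ is invertible, (a) is equation \eqref{zeros} in the first system of
coordinates of Lemma \ref{coordinates}. Part (b) is (a) written in the
second system.

Let $X$ be a Toda flow. By its Lax equation and \eqref{residue},
$Xh_k=\nabla\theta$ for some $\theta\in\A$. Then
$$
\nabla(Xz_k-\xi\theta) = X\xi h_k-\xi Xh_k = 0 .
$$
Both $Xz_k$ and $\xi\theta$ lie in $\m$, so $Xz_k=\xi\theta\in\II_\nu$ by
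\eqref{injective}. The statement for $\zbar_k$ follows by conjugation.
\end{proof}

Inserting the value of $\theta$ given by \eqref{residue}, we obtain exact
identities in $\A$:
\begin{align*}
\delta_nz_k &= \xi\sum_{j=1}^n [j]\bigl(p_j(n)\,p_{-j}(k)\bigr) , &
\dbar_nz_k &= \xi\sum_{j=1}^n [j]\bigl(q^{[j]}\,\bar{p}_j(n)\,p_j(k)\bigr) .
\end{align*}
For example, $z_1=a_2-q-\nu\PP v$ satisfies $\delta_1z_1=\xi a_2$ and
$\dbar_1z_1=y$. The formula for $\delta_nz_k$ in \cite{G1} lacks the terms
in which $\xi$ falls on $p_j(n)$, because the constraint is used there
before $\nabla$ is cancelled. These terms lie in $\II_\nu$.

We turn to \eqref{puncture}. Let $e=\p_v+\p_{\vbar}$ be the evolutionary
derivation of $\tA$ which sends $v$ and $\vbar$ to $1$, and $q$, $z_k$ and
$\zbar_k$ to $0$. It is well defined because $e(y)=0$. Put
$$
Z(\lambda) = \lambda-\nu+\sum_{k=1}^\infty z_k\lambda^{-k} .
$$

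\begin{theorem} \label{Puncture}
In $\Phi_-(\tA)$, we have $Z(L)\,e(L)=L$.
\end{theorem}
\begin{proof}
For $M\in\Phi_-(\tA)$, let $\zeta(M)=M_{-1}-qM_1-\nu\PP M_0$. For every
$k\in\Z$, $\zeta(L^k)$ is the coefficient of $\lambda^{-k}$ in
$Z(\lambda)$. Indeed, for $k>0$ this is the definition of $z_k$, for $k=0$
it says that $\zeta(1)=-\nu$, and for $k<0$ it follows from
$L^k=\Lambda^k+O(\Lambda^{k-1})$.

Elements of $\tA$ killed by $\p$, such as the $z_k$, are central in
$\Phi_-(\tA)$, and $\zeta$ is linear over them. So if $f$ is a Laurent
series in $\lambda^{-1}$ with such coefficients, then $f(L)$ commutes with
$L$, and
\begin{equation} \label{constant}
\zeta(f(L)) = \text{the coefficient of $\lambda^0$ in
$f(\lambda)Z(\lambda)$.}
\end{equation}

Let $g(\lambda)=\lambda/Z(\lambda)$. Since $g(L)=1+O(\Lambda^{-1})$ and the
$a_k$ are free, there is an evolutionary derivation $e':\A\to\tA$, over the
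quotient map, such that $e'(L)=g(L)$ and $e'(q)=e'(\abar_k)=0$. We have
$e'(v)=1$, and by \eqref{constant},
$$
e'(z_k) = \zeta\bigl(e'(L^k)\bigr) = k\,\zeta\bigl(L^{k-1}g(L)\bigr) = 0 ,
\qquad k>0 ,
$$
because $\lambda^{k-1}g(\lambda)Z(\lambda)=\lambda^k$. Thus $e'$ and $e$
agree on $q$, $v$ and all $z_k$. By Lemma \ref{coordinates}, they agree on
all $a_k$, and so $e(L)=g(L)$.
\end{proof}

The statement in \cite{G1} also records that $e$ preserves the algebra of
operators $M\in\Phi_-(\tA)$ with $\eps^{-1}[K,M]=\nu\p M$. This follows on
applying $e$ to the equation, since $e(K)=1$.

\appendix

\section{Another description of the ideal}

The coefficients of $\xi\Lbar$ have denominators. Together with those of
$\xi L$, they generate the differential ideal $q^{-1}\II_\nu$ of
$q^{-1}\A$, so one might prefer to define the ideal of the reduction as
$\A\cap q^{-1}\II_\nu$. The choice is left implicit in \cite{G1}, and it
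makes no difference.

\begin{proposition}
$\A\cap q^{-1}\II_\nu=\II_\nu$.
\end{proposition}
\begin{proof}
Since $\II_\nu$ is closed, it suffices to show that $q$ is not a
zero-divisor in $\tA/\eps^N\tA$ for any $N$. Replace the coordinate $\vbar$
by $w=\PP^{-1}(v-\vbar)$, and put $q_i=\p^iq$ and $s_i=\p^{i+1}w$. Then
$y=q_0s_0-\nu q_1$, and $\tA/\eps^N\tA$ is a free module over the direct
limit of the rings
$$
D_m = \Q[\nu,q_0,\dots,q_{m+1},s_0,\dots,s_m] /
\langle y,\p y,\dots,\p^my\rangle .
$$
So it is enough to show that $q_0$ is not a zero-divisor in $D_m$.

Consider a common zero of $y,\p y,\dots,\p^my$ and $q_0$. If $\nu\ne0$,
then $q_0=\dots=q_{m+1}=0$. If $\nu=0$, the product of $\sum q_ix^i/i!$ and
$\sum s_ix^i/i!$ is divisible by $x^{m+1}$, so for some $1\le r\le m+1$ we
have $q_i=0$ for $i<r$ and $s_i=0$ for $i\le m-r$. The zero locus is
therefore a finite union of linear spaces of codimension $m+2$.

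In a polynomial ring over a field, $c$ homogeneous polynomials of positive
degree whose zero locus has codimension $c$ form a regular sequence
(Macaulay; see Matsumura \cite[\S17]{M}). Hence $y,\p y,\dots,\p^my,q_0$ is
a regular sequence, as required.
\end{proof}

\end{document}
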